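\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
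\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Motivic Galois action on arbitrary homotopy invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be an algebraic variety over a field $k\subset\CC$, and let $X^t$ be its space of complex points. We ask which homotopy invariants of $X^t$ are motivic.

For homology, the answer is built into the notion of a motive. For rational homotopy groups it comes from Sullivan's algebra $A_{PL}(X^t)$ of polynomial forms \cite{Su}. Morgan \cite{Mo} and Hain \cite{Ha} put mixed Hodge structures on these groups, and Gartz \cite{Ga} made them Nori motives when $X^t$ is simply connected. Iwanari \cite{Iw} lifted $A_{PL}(X^t)$ to a commutative algebra $M_X$ in Voevodsky motives. He deduced that if $X$ is pointed and smooth and $X^t$ is nilpotent, then the motivic Galois group $MG$ acts on the unipotent completions of all the homotopy groups of $X^t$ \cite[Theorem 5.17, Corollary 5.18]{Iw}. In the simply connected case, the motive behind this action is his cotangent motive \cite[Theorem 7.4]{Iw}. Pridham \cite{Pr} and Jacobsen \cite{Ja} studied motivic structures on relative Malcev completions. In all of this work the invariant has an algebraic description, and that description is carried over to motives.

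\vspace{2mm}

{\it Arbitrary invariants.}
We show that no such description is needed. Let $F$ be \emph{any} functor from the pointed homotopy category of nilpotent spaces of finite type to finite-dimensional vector spaces of characteristic zero. A functor defined only on simply connected finite complexes is also allowed. We assume no exactness, continuity or polynomiality, and $F$ need not invert rational equivalences.

Our main result, Theorem~\ref{main}, applies to every pointed variety $X$, possibly singular, such that $X^t$ is nilpotent. It says that {\it a subgroup of finite index in $MG$, which does not depend on $F$, acts canonically on $F(X^t)$}. The action is natural in $F$, and on the identity component of $MG$ it is natural in $X$. For rational homotopy groups it extends to the whole of $MG$ and recovers Iwanari's action. In particular, {\it every} such functor with rational values takes nilpotent varieties to mixed Hodge structures (Corollary~\ref{hodge}).

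\vspace{2mm}

{\it Rigidity.}
An arbitrary functor sees only continuous maps, so the action has to be recovered from continuous self-maps of $X^t$. We prove that, because of the signs of the motivic weights, these self-maps are Zariski dense in the relevant algebraic group, and that they act on $F(X^t)$ through an algebraic representation up to a finite error (Theorem~\ref{rigid}). This resembles the superrigidity of arithmetic groups, but there is no condition on the rank. There are two main steps. First, all members of a polynomial family of self-maps factor through a single space, and this forces $F$ to be polynomial along the family (Section~\ref{families}). Secondly, a representation which is polynomial along all polynomial families is essentially algebraic (Section~\ref{rigidity}).

The closest earlier result on arbitrary functors that we know is due to Djament, Touz\'e and Vespa \cite{DTV}. They decompose simple finite-dimensional functors on an \emph{additive} category into a polynomial part and a part factoring through a category with finite hom sets. The realization of one-parameter groups of rational equivalences by actual self-maps is studied in \cite{BMSS} and \cite{Ma}. Our use of nilpotent simplicial groups follows Wilkerson \cite{Wi}, and our use of the generic maximal torus follows the classical proof that reductive groups are unirational.

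\vspace{2mm}

{\it Sharpness.}
One would like the whole of $MG$ to act, and one would like to drop nilpotence. We disprove both statements in Section~\ref{counter}. The first fails for a simply connected smooth projective variety over $\QQ$, obtained from an example of Schreieder \cite{Sc}. The second fails for a smooth projective surface with abelian fundamental group. Over an algebraically closed field $MG$ is expected to be connected, in which case there is no proper subgroup of finite index. We neither prove nor use this.

\section{Notation and Convention}
\label{convention}

\subsection{}
{\it Spaces and invariants.}
Spaces are connected pointed CW complexes, considered up to homotopy equivalence. Maps and homotopies are pointed, and $[X,Y]$ is the set of homotopy classes. We write $P_nX$ for a Postnikov section and $X_\QQ$ for the rationalization of a nilpotent space. Homology has rational coefficients unless others are indicated.

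The letter $\CCC$ stands for any one of the following full subcategories of the homotopy category:
\begin{itemize}
\item $\FFF_r$, the $r$-connected finite complexes, for some $r\ge0$;
\item $\NNN$, the nilpotent complexes with finite skeleta.
\end{itemize}
Fix a field $E$ of characteristic zero. An {\it invariant} is a functor $F$ from $\CCC$ to finite-dimensional $E$-vector spaces. Contravariant functors are covered by taking duals.

\subsection{}
{\it Algebraic groups.}
Algebraic groups are linear and defined over $\QQ$ unless stated otherwise. If $G$ is connected, then $G$ is unirational and $G(\QQ)$ is Zariski dense \cite[18.2, 18.3]{Bo}. The $m$-th power map of $G$ is dominant for every $m\ge1$.

\begin{Definition}
A representation $V$ of a connected algebraic group $G$ is {\it effective} if there is a central cocharacter $w:\Gm\to G/R_uG$, defined over $\QQ$, which has positive weight on every nontrivial composition factor of $V$.
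\end{Definition}

For fixed $w$, this condition is preserved by subquotients, extensions and tensor products. If $G\subset\GL(V)$ and a lattice $V_\ZZ\subset V$ is given, we put, for $N\ge2$,
\[
G(N)=\{h\in G(\QQ)\mid h-1\in N\End(V_\ZZ)\}.
\]
This is a monoid. Its elements need not be invertible over $\ZZ$.

\subsection{}
\label{autgroup}
{\it Rational self-equivalences.}
Let $X$ be a nilpotent finite complex. For a commutative $\QQ$-algebra $R$, let $\GGG_X(R)$ be the group of homotopy classes of self-equivalences of the augmented dg $R$-algebra $A_{PL}(X)\otimes R$. We use the following facts from Sullivan's theory (\cite[\S6]{Su}, \cite{BG}; see also \cite{BL}).

The functor $\GGG_X$ is an algebraic group. It is the automorphism group of the minimal model of $P_nX$, for $n>\dim X$, modulo the unipotent subgroup of automorphisms homotopic to the identity. The kernel of $\GGG_X\to\GL(H_*(X))$ is unipotent. The rule $f\mapsto(f^*)^{-1}$ identifies the group of homotopy classes of self-equivalences of $X_\QQ$ with $\GGG_X(\QQ)$.

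\subsection{}
\label{motives}
{\it Motives.}
We fix $k\subset\CC$. Varieties are separated, of finite type and geometrically connected over $k$, and base points are $k$-rational. The space $X^t$ has the homotopy type of a finite complex. We call $X$ nilpotent if $X^t$ is nilpotent.

Let $\mathsf R$ be the Betti realization of Voevodsky motives with rational coefficients. Let $MG$ be the motivic Galois group used in \cite{Iw}, and $MG^\circ$ its identity component. Since the motivic Hopf algebra is connective \cite{Ay2}, the points of $MG$ in a commutative $\QQ$-algebra $R$ are the tensor automorphisms of $\mathsf R\otimes R$. By \cite{CG}, the finite-dimensional representations of $MG$ are the Nori motives.

We use the theory of weights for Nori motives \cite[\S10.2]{HM}. The weight grading on semisimple motives is given by a central cocharacter of the reductive quotient of $MG$. The composition factors of $H_*(X^t)$ have weights $\le0$. Those of weight $0$ are Artin motives, so $MG^\circ$ acts trivially on them.

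\section{Motivic Galois action}

\subsection{}
For a variety $X$, let $MG_X\subset MG$ be the preimage of the identity component of the image of $MG$ in $\GL(H_*(X^t))$. It is a normal subgroup of finite index which contains $MG^\circ$.

\begin{Theorem}
\label{main}
Let $X$ be a pointed nilpotent variety over $k$ such that $X^t\in\CCC$. For every invariant $F$, there is a canonical algebraic action of $(MG_X)_E$ on $F(X^t)$. These actions have the following properties.
\begin{enumerate}
\item They are compatible with natural transformations and with tensor products of invariants.
\item A morphism $X\to X'$ of such pointed varieties induces an $MG^\circ$-equivariant map $F(X^t)\to F(X'^t)$.
\item Suppose that the self-maps of $X^t$ which are rational equivalences act on $F(X^t)$ through an algebraic representation of $\GGG_{X^t}$. Then the action extends to $MG$. For homology one obtains the usual action. For rational homotopy groups of a smooth variety one obtains the action of \cite[Corollary 5.18]{Iw}.
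\end{enumerate}
\end{Theorem}

\begin{Corollary}
\label{hodge}
Let $E=\QQ$. Then $F(X^t)$ carries a graded-polarizable mixed Hodge structure, natural in $X$ and $F$ and compatible with tensor products, which is Deligne's for $F=H_n$. Only Hodge types $(p,q)$ with $p,q\le0$ occur. For each prime $\ell$, an open subgroup of $\Gal(\bar k/k)$ which does not depend on $F$ acts continuously on $F(X^t)\otimes\QQ_\ell$, naturally in $F$.
\end{Corollary}

\begin{Remark}
Let $E=\QQ$. If $MG_X=MG$, for instance if $H_*(X^t)$ is mixed Tate, then every $F(X^t)$ is a Nori motive over $k$. In general $F(X^t)$ is a direct summand, as an $MG_X$-module, of a Nori motive, namely of the induced representation of $MG$.
\end{Remark}

\subsection{}
We deduce these results from a theorem in homotopy theory. Let $X$ be a nilpotent finite complex and $K\subset\GGG_X$ a closed subgroup. For $N\ge2$, let $\EEE_K(N)$ be the monoid of all $f\in[X,X]$ which induce an automorphism of $H_*(X;\ZZ/N)$ and satisfy $f_\QQ\in K(\QQ)$.

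\begin{Theorem}
\label{rigid}
Let $X\in\CCC$ be a nilpotent finite complex. Let $K\subset\GGG_X$ be a connected closed subgroup for which $H_*(X)$ is effective, and let $F$ be an invariant.
\begin{enumerate}
\item For every $N$, the image of $\EEE_K(N)$ is Zariski dense in $K$.
\item There is a unique algebraic representation $\rho:K_E\to\GL(F(X))$ such that, for some $N$,
\[
F(f)=\rho(f_\QQ)\,\epsilon(f)\qquad\text{for all }f\in\EEE_K(N),
\]
where $\epsilon$ is a homomorphism to a finite subgroup of $\GL(F(X))$ which centralizes $\rho(K_E)$.
\item Let $E=\QQ$. If a cocharacter of $K_\CC$ has nonnegative weights on $H_*(X)\otimes\CC$, then it has nonnegative weights on $F(X)\otimes\CC$.
\end{enumerate}
\end{Theorem}

Part (2) implies that, for some $m\ge1$,
\begin{equation}
\label{power}
F(f)^m=\rho(f_\QQ)^m\qquad\text{for all }f\in\EEE_K(N).
\end{equation}
By (1), the elements $f_\QQ^m$ are Zariski dense in $K$. Hence \eqref{power} already determines $\rho$. It also shows that $\rho$ is compatible with natural transformations and tensor products of invariants, and that $\rho$ agrees with any algebraic representation through which $\EEE_K(N)$ is known to act.

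For naturality in the space, let $f:X\to X'$ be a map of nilpotent finite complexes. We say that a connected closed subgroup $K\subset\GGG_X\times\GGG_{X'}$ is {\it adapted to $f$} if $H_*(X)\oplus H_*(X')$ is effective for $K$, and $g'f_\QQ=f_\QQ g$ for a Zariski dense set of pairs $(g,g')\in K(\QQ)$. Theorem~\ref{rigid} applies to the two projections of $K$ and gives representations $\rho$ and $\rho'$.

\begin{Proposition}
\label{natural}
If $X,X'\in\CCC$ and $K$ is adapted to $f$, then $F(f):F(X)\to F(X')$ is $K_E$-equivariant.
\end{Proposition}

Theorem~\ref{rigid} and Proposition~\ref{natural} are proved in Section~\ref{endproof}. We assume them for the rest of this section.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a:X\to\Spec k$ be the structure morphism and put $M_X=a_*\mathbf 1_X$, as in \cite{Iw}. For singular $X$ we form this direct image in Beilinson motives \cite{CD}. The proof that $\mathsf R(M_X)\simeq A_{PL}(X^t)$ in \cite[Theorem 4.3, Remark 4.4]{Iw} rests on two facts. The first is that Betti realization commutes with $a_*$ on constructible objects. The second is that $X^t$ has arbitrarily fine good covers. Both hold for all varieties, by \cite[Th\'eor\`eme 3.19]{Ay1} and by triangulation. So the equivalence holds for all varieties, naturally in $X$.

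The base point gives an augmentation of $M_X$. By \cite[Proposition 5.5]{Iw}, the tensor automorphisms of $\mathsf R\otimes R$ act on the realization of any diagram of commutative algebras. We obtain a homomorphism
\[
\theta_X:MG\longrightarrow\GGG_{X^t}
\]
which induces the usual action on homology. It is compatible, on $R$-points and up to homotopy, with morphisms of pointed varieties.

Let $K=\theta_X(MG^\circ)$. The kernel of the action of $\GGG_{X^t}$ on homology is unipotent, and unipotent groups are connected, so $\theta_X^{-1}(K)=MG_X$. Moreover, $K/R_uK$ is the image of $MG^\circ$ acting on the semisimplification of $H_*(X^t)$. By Section~\ref{motives}, the inverse of the weight cocharacter makes $H_*(X^t)$ effective for $K$. We define the action on $F(X^t)$ to be $\rho\circ\theta_X$, with $\rho$ as in Theorem~\ref{rigid}. Property (1) follows from the remarks after \eqref{power}.

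If $\tau$ is a representation of $\GGG_{X^t}$ as in (3), the same remarks give $\rho=\tau|_K$, so $\tau\circ\theta_X$ extends the action. Homology and rational homotopy groups are computed from the augmented algebra $A_{PL}(X^t)$ by constructions which commute with extension of scalars. So they carry such a $\tau$, and $\tau\circ\theta_X$ is the action defined in \cite{Iw}. This proves (3).

For (2), let $K$ be the image of $MG^\circ$ in $\GGG_{X^t}\times\GGG_{X'^t}$. As above, $H_*(X^t)\oplus H_*(X'^t)$ is effective. Put $R=\OO(MG^\circ)$. For the universal point of $MG^\circ$, compatibility with $f:X^t\to X'^t$ is expressed by a homotopy between two maps from the minimal model of $P_nX'^t$ to $A_{PL}(X^t)\otimes R$, where $n$ is large. This minimal model is finitely generated. So the maps and the homotopy are defined over a finitely generated Hopf subalgebra $R_1\subset R$ containing $\OO(K)$. The group $\Spec R_1$ is connected and maps onto $K$. The images of its rational points are Zariski dense in $K$ and satisfy $g'f_\QQ=f_\QQ g$. Thus $K$ is adapted to $f$, and Proposition~\ref{natural} applies.
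\end{proof}

\begin{proof}[Proof of Corollary~\ref{hodge}]
The Tannaka group of graded-polarizable mixed Hodge structures is connected, so the Hodge realization maps it into $MG^\circ$. This gives the mixed Hodge structures and their naturality. The cocharacter of weight $-p$ on the piece $I^{p,q}$ of Deligne's splitting has nonnegative weights on homology. Theorem~\ref{rigid}(3) gives $p\le0$ on $F(X^t)$, and $q\le0$ follows by Hodge symmetry. Finally, the continuous homomorphism $\Gal(\bar k/k)\to MG(\QQ_\ell)$ sends an open subgroup into $MG_X(\QQ_\ell)$.
\end{proof}

The assertion of \cite[Corollary 5.18]{Iw} about the fundamental group does not require nilpotence. It extends in the same way.

\begin{Corollary}
Let $X$ be any pointed smooth variety over $k$. Let $\Pi_c$ be the largest torsion-free quotient of $\pi_1(X^t)$ of nilpotency class at most $c$. For every functor $F$ from finitely generated nilpotent groups to finite-dimensional $E$-vector spaces, $MG^\circ_E$ acts on $F(\Pi_c)$, naturally in $F$.
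\end{Corollary}

\begin{proof}
The space $Y=K(\Pi_c,1)$ is a compact nilmanifold, and $\GGG_Y$ is the automorphism group of the Malcev Lie algebra of $\Pi_c$. The group $MG$ acts on this Lie algebra by \cite[Corollary 5.18]{Iw}. The composition factors of $H_*(Y)$ occur in tensor powers of $H_1(X^t)$, so $H_*(Y)$ is effective for the image of $MG^\circ$. Apply Theorem~\ref{rigid} to the invariant $F\circ\pi_1$ on $\NNN$.
\end{proof}

\section{Nilpotent simplicial models}
\label{models}

In this section we represent self-maps by integral matrices.

\subsection{}
\label{loopgroups}
Every map of finite complexes is equivalent to an inclusion $f:X\subset X'$ of simplicial sets with one vertex and finitely many nondegenerate simplices. To see this, take a simplicial approximation, form its mapping cylinder, and collapse compatible spanning trees. Fix such an inclusion, with $X$ and $X'$ nilpotent. A single space is the case $X=X'$. Fix $n\ge2$ with $n>\dim X'$, and with $n>r$ if $\CCC=\FFF_r$.

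For $c\ge1$, let $\Gamma^c$ be the largest quotient of nilpotency class at most $c$ of Kan's loop group of $X$. Each $\Gamma^c_q$ is a free nilpotent group of finite rank. Let $L^c$ be the simplicial Malcev Lie algebra of $\Gamma^c$ over $\QQ$. Write $B$ for the classifying complex $\overline W$, and $\iota_c:X\to B\Gamma^c$ for the canonical map. Primes denote the same objects for $X'$. We recall some standard facts \cite[Chapters III--V]{BK}.
\begin{enumerate}
\item[(a)] The rule $\phi\mapsto B\phi\circ\iota_c$ is a bijection from $\End(\Gamma^c)$ to the set of simplicial maps $X\to B\Gamma^c$. Likewise $\End(L^c)$ corresponds to simplicial maps $X\to B\exp L^c$. Both targets are Kan complexes, and the second is the rationalization of the first. We call two endomorphisms {\it homotopic} if the corresponding maps are homotopic.
\item[(b)] The complex $B\Gamma^1$ is the reduced free simplicial abelian group on $X$. So $\phi$ induces an endomorphism $\phi^{ab}$ of the reduced normalized chain complex of $X$. Since $B\Gamma^c\to B\Gamma^1$ is a fibration, every chain map homotopic to $\phi^{ab}$ is induced by an endomorphism homotopic to $\phi$. The same holds over $\QQ$. It also holds for the pair $(X',X)$, by lifting a homotopy first on $X$ and then on $X'$.
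\item[(c)] Since $X$ is nilpotent, the map from $X$ to the tower $\{B\Gamma^c\}_c$ induces pro-isomorphisms on homotopy groups. Hence $P_nX\to\{P_nB\Gamma^c\}_c$ is an isomorphism in the pro-homotopy category \cite[\S4]{AM}.
\end{enumerate}

\begin{Lemma}
\label{retraction}
For $c$ large there is a map $\kappa:B\Gamma^c\to P_nX$ such that the formula
\[
[\phi]=\kappa\circ B\phi\circ\iota_c\ \in\ [X,P_nX]=[X,X]
\]
defines a surjective homomorphism of monoids $\End(\Gamma^c)\to[X,X]$. After rationalization, it defines a compatible homomorphism $\End(L^c)\to[X_\QQ,X_\QQ]$. The maps $[\phi]$ and $\phi^{ab}$ agree on homology. The same holds for $X'$. If $\phi\in\End(\Gamma'^c)$ preserves $\Gamma^c$, then $[\phi]\circ f=f\circ[\phi|_{\Gamma^c}]$.
\end{Lemma}

\begin{proof}
We apply $P_n$ to all spaces and maps without changing the notation. By (c), there are $c_0$ and $\kappa_0:B\Gamma^{c_0}\to X$ such that $\kappa_0\iota_{c_0}=1$ and, for all large $c$, the projection $\mathrm{pr}:B\Gamma^c\to B\Gamma^{c_0}$ satisfies $\iota_{c_0}\kappa_0\,\mathrm{pr}=\mathrm{pr}$. Use the same $c_0$ and $c$ for $X'$. Put $\kappa=\kappa_0\,\mathrm{pr}$, so that $\kappa\iota_c=1$ and $\iota_{c_0}\kappa=\mathrm{pr}$.

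A homomorphism $\phi:\Gamma^c\to\Gamma'^c$ induces $\phi_0:\Gamma^{c_0}\to\Gamma'^{c_0}$. With $[\phi]=\kappa'\circ B\phi\circ\iota_c$, we have
\[
\kappa'\circ B\phi=\kappa_0'\circ B\phi_0\circ\mathrm{pr}=\kappa_0'\circ B\phi_0\circ\iota_{c_0}\circ\kappa=[\phi]\circ\kappa .
\]
This applies equally to endomorphisms, and over $\QQ$. So $\phi\mapsto[\phi]$ respects composition, and it sends the inclusion $\Gamma^c\subset\Gamma'^c$ to $f$. Given $g\in[X,X]$, an endomorphism $\phi$ representing $\iota_cg$ satisfies $[\phi]=g$. Finally, $\iota_{c_0}\kappa=\mathrm{pr}$ gives $\iota_1[\phi]=\phi^{ab}\iota_1$, which is the assertion about homology.
\end{proof}

\subsection{}
Fix $c$ as in the lemma and drop it from the notation. Put $V=\bigoplus_{q<n}L'_q$, and let $V_\ZZ$ be the lattice spanned by the sets $\log\Gamma'_q$. By (a), an endomorphism of $L'$ is the same as an endomorphism of its truncation in degrees $<n$. So the automorphisms of $L'$ which preserve $L$ are cut out in $\GL(V)$ by polynomial equations. Let $A\subset\GL(V)$ be the Zariski closure of the group of these automorphisms.

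\begin{Lemma}
\label{algebraic}
The map $\phi\mapsto([\phi|_L],[\phi])$ on $A(\QQ)$ is induced by a homomorphism of algebraic groups $A\to\GGG_X\times\GGG_{X'}$.
\end{Lemma}

\begin{proof}
The two factors are treated in the same way. Regard $\mathbf B=B\exp L$ as a simplicial affine scheme. Polynomial cochains compute the rational cohomology of each $\Gamma_q$. By the spectral sequence of a simplicial group, restriction of functions is therefore a quasi-isomorphism of cosimplicial algebras $\OO(\mathbf B)\to C^*(B\Gamma;\QQ)$ (cf.\ \cite{To}).

The universal point of $A$, with values in $R=\OO(A)$, gives a simplicial map $X\to\mathbf B(R)$. Equivalently, it gives a map $\OO(\mathbf B)\to C^*(X;\QQ)\otimes R$. Passing to commutative dg algebras and composing with $\kappa^*$, we get a homotopy class of augmented maps $A_{PL}(P_nX)\to A_{PL}(X)\otimes R$. Since $n>\dim X$, this is a homotopy class of endomorphisms of $A_{PL}(X)\otimes R$. Its value at $\phi\in A(\QQ)$ is $[\phi|_L]^*$.

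On cohomology this endomorphism agrees at all rational points, and hence everywhere, with the automorphism induced by abelianization. So it is an equivalence, and its inverse defines a morphism $A\to\GGG_X$. This morphism is a homomorphism because it is one on the dense subgroup $A(\QQ)$.
\end{proof}

\begin{Lemma}
\label{lift}
Let $K\subset\GGG_X\times\GGG_{X'}$ be adapted to $f$, and let $G\subset A$ be its preimage. Then $G\to K$ is surjective. Both $G$ and $G_0=\ker(G\to K)$ are connected, and $V$ is effective for both. There is $N_0\ge2$ such that, for every multiple $N$ of $N_0$, the elements of $G(N)$ preserve $\Gamma$ and $\Gamma'$ and induce the identity on $H_*(X;\ZZ/N)$ and $H_*(X';\ZZ/N)$.
\end{Lemma}

\begin{proof}
Let $C\subset C'$ be the reduced normalized rational chain complexes of $X\subset X'$. Acyclic complexes over a field are projective and injective. So there are decompositions of complexes
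\[
C=M\oplus D,\qquad C'=M'\oplus D\oplus D',
\]
where $M\subset M'$, the complexes $D$ and $D'$ are acyclic, and $M$ and $M'/M$ have zero differential. Let $\Lambda$ be the product, over all degrees, of the general linear groups of the spaces of boundaries of $C$ and of $C'/C$. We claim that $G\to K\times\Lambda$ is surjective.

Take $(g,g')\in K(\QQ)$ with $g'f_\QQ=f_\QQ g$. Represent $\iota_\QQ g$ by a simplicial map $X\to B\exp L$. By homotopy extension, it extends to a simplicial map $X'\to B\exp L'$ representing $\iota'_\QQ g'$. This gives an endomorphism $\phi$ of the pair $(L',L)$ which induces $(g,g')$.

The component $\phi_M$ of $\phi^{ab}$ on $(M',M)$ is an automorphism, since it is a quasi-isomorphism on $M$ and on $M'/M$. For any automorphisms $b$ of $D$ and $b'$ of $D'$, the maps $\phi^{ab}$ and $\phi_M\oplus b\oplus b'$ are homotopic as maps of pairs. By (b), we may arrange that they are equal. Then $\phi$ is an automorphism, because an endomorphism of a finite-dimensional nilpotent Lie algebra is invertible if its abelianization is. The pair $(b,b')$ can induce any element of $\Lambda(\QQ)$, and the pairs $(g,g')$ are dense in $K$. The claim follows.

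The kernel of $G\to K\times\Lambda$ acts unipotently on $H_*(X)$ and $H_*(X',X)$, hence on $C'$, and hence on $V$. So this kernel is unipotent. It follows that $G$ and $G_0$ are connected, with reductive quotients $K/R_uK\times\Lambda$ and $\Lambda$. Use the given central cocharacter on $K/R_uK$ and the scalars on $\Lambda$. Then $C'$ is effective for $G$ and for $G_0$. The composition factors of $V$ occur in tensor powers of $C'$, so $V$ is effective too.

Finally, $\Gamma'_q$ is the set of points of $\exp L'_q$ whose Malcev coordinates are integers, and these coordinates are polynomial functions on $L'_q$. So if $N_0$ is sufficiently divisible, each $h\in G(N_0)$ sends the finitely many generators in degrees $<n$ into $\Gamma'$. It then preserves $\Gamma'$ and $\Gamma=\Gamma'\cap\exp L$. The lattice $V_\ZZ$ maps onto $\bigoplus_{q<n}(\Gamma'_q)^{ab}$. Hence $h^{ab}\equiv1\pmod N$ on integral chains for $h\in G(N)$.
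\end{proof}

\section{Polynomial families of self-maps}
\label{families}

We keep the notation of Section~\ref{models}, with $X=X'\in\CCC$. A map $\gamma:\ZZ^d\to\End(\Gamma)$ is called {\it polynomial} if its matrix entries on $V$ are polynomials. The following proposition is the only place where we evaluate $F$ on auxiliary spaces.

\begin{Proposition}
\label{polynomial}
Let $\gamma:\ZZ^d\to\End(\Gamma)$ be polynomial, and let $F$ be an invariant. Then $t\mapsto F([\gamma(t)])$ is a polynomial function on $N\ZZ^d$ for some $N\ge1$.
\end{Proposition}

\begin{Lemma}
\label{factor}
Let $\gamma:\ZZ^a\times\ZZ^b\to\End(\Gamma)$ be polynomial. There are a space $Y\in\CCC$ and maps $i_s:X\to Y$ and $p_t:Y\to X$, for $s\in\ZZ^a$ and $t\in\ZZ^b$, such that $p_t\circ i_s=[\gamma(s,t)]$ for all $s$ and $t$.
\end{Lemma}

\begin{proof}
Let $\Delta_q$ be the group of functions $\ZZ^b\to\Gamma_q$ generated by the functions $t\mapsto\gamma(s,t)(g)$, for $s\in\ZZ^a$ and $g\in\Gamma_q$. These groups form a simplicial group $\Delta$, nilpotent of class at most $c$.

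The matrix of $\gamma(s,t)$ on $L_q$ is polynomial for every $q$, because $L$ is generated in degrees $<n$. Let $e_q$ be its degree. By the Baker--Campbell--Hausdorff formula, the logarithm of every element of $\Delta_q$ is a polynomial in $t$ of degree at most $ce_q$. So $\Delta_q$ embeds, by restriction to a finite grid, in a finite power of $\Gamma_q$. Hence it is finitely generated. The homotopy groups of $B\Delta$ are subquotients of the groups $\Delta_q$, so they are finitely generated too.

For each $s$, the rule $g\mapsto(t\mapsto\gamma(s,t)(g))$ is a homomorphism $\Gamma\to\Delta$. For each $t$, evaluation at $t$ is a homomorphism $\Delta\to\Gamma$. Their composite is $\gamma(s,t)$.

Suppose that $\CCC=\FFF_r$. The $r$-connected cover of $B\Delta$ has a CW model with finite skeleta \cite{Wa}. Let $Y$ be its $n$-skeleton, so that $Y\in\FFF_r$. The map $X\to B\Gamma\to B\Delta$ attached to $s$ lifts to a map $i_s:X\to Y$, since $X$ is $r$-connected and $\dim X<n$. The map
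\[
Y\to B\Delta\to B\Gamma\stackrel{\kappa}{\to}P_nX
\]
attached to $t$ lifts to a map $p_t:Y\to X$, since $\dim Y\le n$. Then $p_ti_s=[\gamma(s,t)]$ in $[X,P_nX]=[X,X]$.

Now suppose that $\CCC=\NNN$. Let $Y_1$ be the finite complex just constructed for $r=0$. Its fundamental group $\pi$ is finitely generated nilpotent, so $\ZZ[\pi]$ is noetherian. Let $I$ be the augmentation ideal. We construct finite complexes $Y_1\subset Y_2\subset\cdots$ such that all the maps $p_t$ extend to $Y_j$ and, for $2\le i\le j$, the group $\pi_i(Y_j)$ is finitely generated abelian with nilpotent $\pi$-action.

Let $\widetilde Y$ be the universal cover of $Y_{j-1}$. The relative Hurewicz theorem gives an exact sequence
\[
H_{j+1}(P_{j-1}\widetilde Y;\ZZ)\to\pi_j(Y_{j-1})\to H_j(\widetilde Y;\ZZ).
\]
The left term is finitely generated over $\ZZ$ by induction, and the right term is finitely generated over $\ZZ[\pi]$. So $\pi_j(Y_{j-1})$ is a finitely generated $\ZZ[\pi]$-module. Choose $e$ such that the $e$-th power of the augmentation ideal of $\pi_1(X)$ kills $\pi_j(X)$. Form $Y_j$ by attaching $(j+1)$-cells along finitely many module generators of $I^e\pi_j(Y_{j-1})$. Every $p_t$ kills these generators, so it extends to $Y_j$. The group $\pi_j(Y_j)=\pi_j(Y_{j-1})/I^e\pi_j(Y_{j-1})$ has the required properties. We take $Y=\bigcup_jY_j\in\NNN$.
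\end{proof}

\begin{proof}[Proof of Proposition~\ref{polynomial}]
Put $u(t)=F([\gamma(t)])$. Apply Lemma~\ref{factor} to the polynomial map $((s,l),t)\mapsto\gamma(s+lt)$, where $s,t\in\ZZ^d$ and $l\in\ZZ$. Each function $t\mapsto u(s+lt)$ then has the form $t\mapsto F(p_t)\circ\beta$, with $\beta\in\Hom(F(X),F(Y))$. So these functions span a finite-dimensional space $\mathcal V$. This space is stable under translations and under the substitutions $t\mapsto lt$.

Extend scalars to an algebraic closure of $E$. A common eigenvector of the translations in $\mathcal V$ has the form $t\mapsto\chi(t)v$, where $\chi$ is a character of $\ZZ^d$ and $v\ne0$. Then $\chi^lv\in\mathcal V$ for every $l$. Distinct characters are linearly independent, so $\chi$ has finite order. Therefore some subgroup $N\ZZ^d$ acts unipotently on $\mathcal V$. All sufficiently high differences of $u$ along $N\ZZ^d$ vanish, so $u$ is polynomial there.
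\end{proof}

\section{Rigidity}
\label{rigidity}

\subsection{}
Let $V$ be a finite-dimensional $\QQ$-vector space with a lattice. Let $G\subset\GL(V)$ be a connected closed subgroup for which $V$ is effective. A {\it polynomial family} is a polynomial map $\gamma:\AAA^d\to\End(V)$ over $\QQ$, with $\gamma(0)=1$, whose invertible values lie in $G$. For every $N$, it maps some subgroup $N'\ZZ^d$ into $G(N)$. We call $\gamma$ {\it submersive} if its differential at $0$ maps onto the Lie algebra of $G$.

\begin{Proposition}
\label{algrigid}
Let $W$ be a finite-dimensional $E$-vector space, and let $\Phi:G(N_0)\to\End(W)$ be a homomorphism of monoids. Suppose that, for each polynomial family $\gamma$, the function $\Phi\circ\gamma$ agrees on a subgroup of finite index in $\ZZ^d$ with a polynomial map $\Phi_\gamma$. Then there are an algebraic representation $\rho:G_E\to\GL(W)$ and positive integers $m$ and $N$ such that
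\begin{enumerate}
\item $\Phi_\gamma=\rho\circ\gamma$ wherever $\gamma$ is invertible, for every polynomial family $\gamma$;
\item $\Phi(h)^m=\rho(h)^m$ for all $h\in G(N)$.
\end{enumerate}
\end{Proposition}

Choose a Levi decomposition $G=U\rtimes J$ over $\QQ$, and view $w$ as a central cocharacter of $J$. Then $V=V^J\oplus V_+$, and $w$ has positive weights on $V_+$. This lets us clear denominators:
\begin{enumerate}
\item[$(*)$] Let $l$ be a rational map from an affine space to $G$ whose values fix $V^J$ pointwise. If $D\ne0$ and $Dl$ are polynomial, then $l\cdot w(D)$ is polynomial.
\end{enumerate}

\begin{Lemma}
\label{dense}
There is a submersive polynomial family. Consequently $G(N)$ is Zariski dense in $G$ for every $N$.
\end{Lemma}

\begin{proof}
Since $J$ is unirational, there is a dominant rational map $l$ from an affine space to $J$. After translating the source and the target, we may assume that $l$ is smooth at $0$ and that $l(0)=1$. Choose a common denominator $D$ with $D(0)=1$. By $(*)$,
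\[
(\xi,t,s)\mapsto\exp(\xi)\,l(t)\,w(D(t))\,w(1+s),\qquad\xi\in\operatorname{Lie}U,
\]
is a polynomial family, and it is submersive. It is dominant, so the image of $N'\ZZ^d$ is Zariski dense for every $N'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{algrigid}]
Apply the hypothesis to the family $s\mapsto w(1+s)$. We get $N_1\ge2$ and a polynomial $\omega$ such that $w(q)\in G(N_0)$ and $\Phi(w(q))=\omega(q)$ for all integers $q\equiv1\pmod{N_1}$. By density $\omega$ is multiplicative, and $\omega(1)=1$. So $\omega(q)$ is invertible for $q\ne0$.

\vspace{1mm}
{\it Step 1. A parametrization of $G$.}
The variety of maximal tori of $J$ is rational over $\QQ$ \cite[Expos\'e XIV, Th\'eor\`eme 6.1]{SGA}. Let $O$ be a dense affine open subset of it which is open in an affine space, and let $\TTT\to O$ be the tautological torus. Choose a finite \'etale Galois cover $O'\to O$ which splits $\TTT$, and let $m$ be its degree. Shrink $O$ so that $\OO(O')$ is free over $\OO(O)$. Fix a torus $T_0\in O(\QQ)$. The map $\TTT\to J$ is an isomorphism over the dense open set $J'$ of regular semisimple elements whose maximal torus belongs to $O$.

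For a torus $S$ over $O$ which is split by $O'$, put $\widetilde S=\Res_{O'/O}(S_{O'})$. This is an open subset of a trivial vector bundle over $O$. There are a norm map $\nu:\widetilde S\to S$ and a diagonal map $\delta:S\to\widetilde S$. Over $O'$ they become the product $S^m\to S$ and the diagonal $S\to S^m$. So $\nu$ is surjective, its kernel is a torus split by $O'$, and $\nu\delta$ is the $m$-th power map. From now on, $S$ denotes the kernel of $\nu:\widetilde\TTT\to\TTT$.

Let $U_1\subset U$ be the pointwise stabilizer of $V^J$. Choose a morphism $u:\AAA^a\to U$, with $u(0)=1$, such that multiplication gives an isomorphism $\AAA^a\times U_1\simeq U$. Each $h\in G$ is uniquely a product $u(y)u_1j$, with $u_1\in U_1$ and $j\in J$. The coordinate $y=y(h)$ is a {\it polynomial in the matrix entries of $h$}. Indeed, $h$ and $u(y)$ have the same restriction to $V^J$. Moreover, $y\mapsto u(y)|_{V^J}$ is a closed embedding into $\Hom(V^J,V)$, because orbits of unipotent groups on affine varieties are closed \cite[4.10]{Bo}.

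Identify $Z=U_1\times\widetilde\TTT$ with an open subset of some $\AAA^b$, in such a way that the origin is the identity element over $T_0$. Define a dominant morphism $\pi:\AAA^a\times Z\to G$ by
\[
\pi(y,z)=u(y)\pi_1(z),\qquad\pi_1(u_1,\tau)=u_1\,\nu(\tau).
\]

\vspace{1mm}
{\it Step 2. The function $\Phi\circ\pi$ is rational.}
Let $D$ be a common denominator of the entries of $\pi_1$, with $D(0)=1$. Choose $e$ at least equal to the degrees of $D$ and $D\pi_1$. By $(*)$,
\[
\gamma(y,v,s)=u(y)\,\pi_1(v/s)\,w\bigl(s^eD(v/s)\bigr)
\]
is a polynomial family in the variables $(y,v,s-1)$. Let $\Psi(y,v,s)$ be the associated polynomial $\Phi_\gamma$. We have $\gamma(y,\lambda v,\lambda s)=\gamma(y,v,s)w(\lambda)^e$. Applying $\Phi$ on a Zariski dense set of integer points gives the polynomial identity
\[
\Psi(y,\lambda v,\lambda s)=\Psi(y,v,s)\,\omega(\lambda)^e.
\]
Put $\psi(y,z)=\Psi(y,z,1)\,\omega(D(z))^{-1}$. This rational map is regular where $D\ne0$, and $\Psi(y,sz,s)=\psi(y,z)\,\omega(s^eD(z))$.

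Let $N_2\ge2$ be sufficiently divisible. Let $\mathcal U$ be the set of $z\in\QQ^b$ which lie in $N_2\ZZ_p^b$ for all primes $p\mid N_2$. Then $\mathcal U\subset Z(\QQ)$, and $D$ does not vanish on $\mathcal U$. Given $y\in N_2\ZZ^a$ and $z\in\mathcal U$, choose an integer $s\equiv1\pmod{N_2}$ with $sz\in N_2\ZZ^b$. Then $q=s^eD(z)$ is an integer congruent to $1$ modulo $N_1$. The element $\pi(y,z)w(q)=\gamma(y,sz,s)$ lies in $G(N_0)$, and
\begin{equation}
\label{cleared}
\Phi\bigl(\pi(y,z)w(q)\bigr)=\psi(y,z)\,\omega(q).
\end{equation}

\vspace{1mm}
{\it Step 3. Descent to $G$.}
Let $y\in N_2\ZZ^a$, and let $z,z'\in\mathcal U$ satisfy $\pi_1(z)=\pi_1(z')$. Choose $q$ and $q'$ for them as above. Computing $\Phi(\pi(y,z)w(q)w(q'))$ in two ways by \eqref{cleared}, we find that $\psi(y,z)=\psi(y,z')$.

The torus $\widetilde S$ acts on $Z$ over $O$ through the surjection $\widetilde S\to S$, and this action preserves $\pi_1$. The variety $Z\times_O\widetilde S$ is open in an affine space. Consider its rational points $(z,\sigma)$ such that both $z$ and $z\sigma$ lie in $\mathcal U$. They form a neighbourhood of $(0,1)$ for the topology defined by the primes dividing $N_2$, so they are Zariski dense. Therefore $\psi$ is invariant under $S$.

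The map $\AAA^a\times Z\to U\times\TTT$ is an $S$-torsor, and $U\times\TTT\to G$ is birational. Hence $\psi=\rho\circ\pi$ for a rational map $\rho:G_E\dashrightarrow\End(W)$.

\vspace{1mm}
{\it Step 4. A set on which $\Phi$ is determined.}
For $h\in UJ'$ with component $j\in J'$, write $h^m=u(y)u_1j^m$. Put $\zeta(h)=(u_1,\delta(j))$, where $j$ is viewed as a point of $\TTT$. This defines a morphism $\zeta:UJ'\to Z$ such that $h^m=\pi(y(h^m),\zeta(h))$. Since $y$ is polynomial and $y(1)=0$, there is a multiple $N_3$ of $N_0N_2$ with $y(G(N_3))\subset N_2\ZZ^a$. Set
\[
\Sigma=\{h\in G(N_3)\cap UJ'\mid\zeta(h)\in\mathcal U\}.
\]
For $h\in\Sigma$, apply \eqref{cleared} to $h^m$ and cancel $\Phi(w(q))=\omega(q)$. This gives
\begin{equation}
\label{onsigma}
\Phi(h)^m=\rho(h^m)\qquad\text{if $h\in\Sigma$ and $\rho$ is regular at $h^m$.}
\end{equation}

Now let $\gamma$ be any submersive polynomial family. Choose $N_\gamma$ such that $\gamma$ maps $N_\gamma\ZZ^d$ into $G(N_3)$ and $\Phi\circ\gamma=\Phi_\gamma$ there. For $h\in G(N_3)$, put
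\[
\Theta_h=\{t\in N_\gamma\ZZ^d\mid h\gamma(t)\in\Sigma\}.
\]
This set is defined by open conditions at the primes dividing $N_2$. So it is either empty or Zariski dense in $\AAA^d$.

We claim that $\Theta_1$ is not empty. For $p\mid N_2$, the set $\gamma(N_\gamma\ZZ_p^d)$ contains a neighbourhood of $1$ in $G(\QQ_p)$, by the inverse function theorem. So it contains regular elements $j\in T_0(\QQ_p)$ arbitrarily close to $1$. For these, $\zeta(j)=(1,\delta(j))$ is arbitrarily close to the origin. Thus the open condition at $p$ holds at some point of $N_\gamma\ZZ_p^d$. The Chinese remainder theorem proves the claim.

\vspace{1mm}
{\it Step 5. The map $\rho$ is a representation.}
For a polynomial family $\gamma$, let $Z_\gamma\subset G_E\times\GL(W)$ be the closure of the set of invertible values of $(\gamma,\Phi_\gamma)$. It is geometrically irreducible and contains the identity. For the family $\gamma''(t,t')=\gamma(t)\gamma'(t')$ we have $\Phi_{\gamma''}(t,t')=\Phi_\gamma(t)\Phi_{\gamma'}(t')$, so $Z_{\gamma''}\supset Z_\gamma Z_{\gamma'}$.

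It follows that a set $\widetilde G=Z_\gamma$ of maximal dimension contains every $Z_{\gamma'}$ and is closed under multiplication. So $\widetilde G$ is a connected closed subgroup. After multiplying $\gamma$ by the family of Lemma~\ref{dense}, we may assume that $\gamma$ is submersive.

By \eqref{onsigma} and the density of $\Theta_1$, the $m$-th powers of a dense subset of $\widetilde G$ lie on the graph of $\rho$. The $m$-th power map of $\widetilde G$ is dominant, so $\widetilde G$ lies in the closure of this graph. Since $\widetilde G$ dominates $G_E$, it equals that closure. Hence $\widetilde G\to G_E$ is a birational homomorphism, and therefore an isomorphism. So $\rho$ is an algebraic representation with graph $\widetilde G$. Assertion (1) follows, since $\widetilde G$ contains every $Z_{\gamma'}$.

\vspace{1mm}
{\it Step 6. Proof of \textup{(2)}.}
Keep $\gamma$ as in Step 5, and fix $t_0\in\Theta_1$. If $N$ is a sufficiently divisible multiple of $N_3$, then $h\gamma(t_0)\in\Sigma$ for all $h\in G(N)$. For such $h$ the set $\Theta_h$ is Zariski dense. On this set, \eqref{onsigma} and (1) give
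\[
\bigl(\Phi(h)\Phi_\gamma(t)\bigr)^m=\bigl(\rho(h)\Phi_\gamma(t)\bigr)^m.
\]
So this is an identity of polynomials in $t$. Setting $t=0$ proves (2).
\end{proof}

\subsection{}
\label{endproof}
We now return to homotopy theory.

\begin{proof}[Proof of Theorem~\ref{rigid} and Proposition~\ref{natural}]
Apply Lemma~\ref{lift} with $X'=X$ and with $K$ embedded diagonally. For every multiple $N$ of $N_0$, the map $h\mapsto[h]$ sends $G(N)$ into $\EEE_K(N)$. Lemma~\ref{dense} therefore gives Theorem~\ref{rigid}(1).

Define $\Phi(h)=F([h])$ for $h\in G(N_0)$. By Proposition~\ref{polynomial}, it satisfies the hypothesis of Proposition~\ref{algrigid}. Let $\rho$, $m$ and $N$ be given by that proposition, with $N$ a multiple of $N_0$.

\vspace{1mm}
{\it The representation $\rho$ factors through $K$.}
For $h\in G_0(N)$, the rationalization of $[h]$ is the identity. Since $X$ is a nilpotent finite complex, the map $[X,X]\to[X,X_\QQ]$ has finite fibres \cite[II.5.4]{HMR}. So $\rho(h)^m=\Phi(h)^m$ takes finitely many values on $G_0(N)$. This set is dense in the connected group $G_0$, by Lemmas~\ref{lift} and~\ref{dense}. Hence $\rho(h^m)=1$ on $G_0$, and $\rho$ is trivial on $G_0$.

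\vspace{1mm}
{\it The identity \eqref{power}.}
Let $f\in\EEE_K(N)$, and write $f=[\phi]$ with $\phi\in\End(\Gamma)$. For each prime $p\mid N$, the chain map $\phi^{ab}$ is a quasi-isomorphism modulo $p$. So it is homotopic modulo $p$ to a chain automorphism. Lift these finitely many chain homotopies to a single one over $\ZZ$. By Section~\ref{loopgroups}(b), we may then assume that $\phi^{ab}$ is invertible modulo every $p\mid N$.

The graded pieces of the lower central series of $\Gamma_q$ are Lie powers of its abelianization. So the determinant of $\phi$ on $V$ is prime to $N$. In particular $\phi\in G(\QQ)$. Since $\phi$ preserves $V_\ZZ$, we have $\phi^{m'}\in G(N)$, where $m'$ is the order of $\GL(V_\ZZ/NV_\ZZ)$. Therefore $F(f)^{mm'}=\rho(f_\QQ)^{mm'}$. After renaming the exponent, this is \eqref{power}. Together with (1), it proves the uniqueness of $\rho$. In particular, $\rho$ does not depend on the simplicial model or on our other choices.

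\vspace{1mm}
{\it Proposition~\ref{natural}.}
Let $K$ be adapted to $f:X\to X'$, and represent $f$ by an inclusion as in Section~\ref{loopgroups}. Let $G$ be the group given by Lemma~\ref{lift} for this pair. Take $m$ and a sufficiently divisible $N$ for which \eqref{power} holds on both $X$ and $X'$. Each $h\in G(N)$ gives self-maps $\alpha$ of $X$ and $\alpha'$ of $X'$, which are the identity on homology modulo $N$ and satisfy $\alpha'f=f\alpha$. Applying $F$ and \eqref{power}, we get
\[
\rho'(\alpha'_\QQ)^m\,F(f)=F(f)\,\rho(\alpha_\QQ)^m.
\]
The $m$-th powers of the pairs $(\alpha_\QQ,\alpha'_\QQ)$ are dense in $K$ by Lemma~\ref{dense}. So $F(f)$ is equivariant.

\vspace{1mm}
{\it Theorem~\ref{rigid}\textup{(2)}.}
Return to a single space $X$. For $f\in\EEE_K(N)$, put $\epsilon(f)=\rho(f_\QQ)^{-1}F(f)$. The group of pairs $(g,f_\QQ gf_\QQ^{-1})$, with $g\in K$, is adapted to $f$. By what we have just proved, $F(f)\rho(g)=\rho(f_\QQ gf_\QQ^{-1})F(f)$. This says that $\epsilon(f)$ centralizes $\rho(K_E)$. It follows that $\epsilon$ is a homomorphism, and \eqref{power} gives $\epsilon(f)^m=1$. By Burnside's theorem, a linear group of finite exponent in characteristic zero is finite. So $\epsilon$ has finite image.

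\vspace{1mm}
{\it Theorem~\ref{rigid}\textup{(3)}.}
With $\Lambda$ as in the proof of Lemma~\ref{lift}, the kernel of $G\to\Lambda$ maps onto $K$ with unipotent kernel. A maximal $\QQ$-torus $T$ of it therefore maps isomorphically onto a maximal torus of $K$. After conjugation, the given cocharacter comes from a cocharacter $\mu$ of $T$, defined over a number field $k'$.

The cocharacter $\mu$ has nonnegative weights on homology and acts trivially on boundaries. So it has nonnegative weights on $V$, as do its Galois conjugates. Hence the homomorphism $\mathrm{Nm}\circ\mu:\Res_{k'/\QQ}\Gm\to T$ extends to a polynomial map $\Res_{k'/\QQ}\AAA^1\to\End(V)$. In coordinates centred at $1$, this is a polynomial family. By Proposition~\ref{algrigid}(1), its composite with $\rho$ is polynomial. Over $\CC$, set all coordinates equal to $1$ except the one corresponding to $\mu$. We find that $\rho\circ\mu$ is polynomial, so its weights are nonnegative.
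\end{proof}

\section{Counterexamples}
\label{counter}

Suppose that a group acts on the values of all invariants, compatibly with natural transformations and tensor products. Then it preserves the value of every subfunctor of a sum of tensor powers of homology. We use this observation to show that the restrictions in Theorem~\ref{main} are necessary. In this section $E=\QQ$.

\subsection{}
First, $MG_X$ cannot be replaced by $MG$.

\begin{Proposition}
There are a pointed, simply connected, smooth projective variety $X$ over $\QQ$ and a subfunctor $F\subset H_8$ such that $F(X^t)$ is not stable under $MG$.
\end{Proposition}

\begin{proof}
Schreieder constructed Galois conjugate simply connected smooth projective fourfolds, defined over a cyclotomic field, whose real cohomology algebras are not isomorphic \cite[Theorem 6 and the discussion after it]{Sc}. Let $Y$ be one of them, viewed over a Galois number field $k'\subset\CC$ over which it has a rational point. Write $Y_\sigma$ for its conjugates, and choose $\tau\in\Gal(k'/\QQ)$ such that $Y^t$ and $Y_\tau^t$ have non-isomorphic cohomology algebras. Then every continuous map $Y^t\to Y_\tau^t$ has degree zero. Indeed, a map of nonzero degree is injective on cohomology, and hence bijective, since conjugate varieties have the same Betti numbers.

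For a space $S$, let $F(S)\subset H_8(S)$ be spanned by the classes $f_*[Y^t]$, for all maps $f:Y^t\to S$. This is a subfunctor, and $F(Y_\tau^t)=0$. Let $X=\Res_{k'/\QQ}Y$, so that $X^t=\prod_\sigma Y_\sigma^t$. Let $e_\sigma\in H_8(X^t)$ be the class of the factor $Y_\sigma^t$ through the base point. Then $e_1\in F(X^t)$. Projection to $Y_\tau^t$ shows that $e_\tau\notin F(X^t)$.

On the other hand, $\Gal(\overline\QQ/\QQ)$ acts on $H_8(X^t)\otimes\QQ_\ell$ through $MG(\QQ_\ell)$, and it permutes the lines $\QQ_\ell e_\sigma$ transitively. So $F(X^t)$ is not stable under $MG$.
\end{proof}

\subsection{}
Secondly, nilpotence of the space cannot be weakened to nilpotence of its fundamental group. Here we take $\CCC=\FFF_0$.

\begin{Proposition}
Let $X$ be the blow-up of an abelian surface at the origin. There is a subfunctor $F\subset H_4\oplus H_4^{\otimes3}$ such that $F(X^t)$ is not a mixed Hodge substructure. In particular, it is not stable under $MG^\circ$.
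\end{Proposition}

\begin{proof}
Let $f$ be a self-map of $X^t$ of nonzero degree. The image of $f_*$ has some finite index $e$ in $\pi_1(X^t)=\ZZ^4$, and $f$ lifts to the corresponding cover. That cover is a complex torus blown up in $e$ points, so its second Betti number is $6+e$. The lift has nonzero degree, so $6+e\le b_2(X^t)=7$. Hence $f$ is an isomorphism on $\pi_1$. Since $H^4(X^t;\ZZ)=\bigwedge^4H^1(X^t;\ZZ)$, the degree of $f$ is $\pm1$.

For a space $S$, let $F(S)$ be spanned by the pairs $(f_*[X^t],(f_*[X^t])^{\otimes3})$, for all maps $f:X^t\to S$. Self-maps of $X^t$ have degree $0$ or $\pm1$, so $F(X^t)$ is the line spanned by $([X^t],[X^t]^{\otimes3})$. This line is not a substructure of $\QQ(2)\oplus\QQ(6)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Artin and B. Mazur, {\it Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem{Ay1} J. Ayoub, Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti, J. Inst. Math. Jussieu 9 (2010).

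\bibitem{Ay2} J. Ayoub, L'alg\`ebre de Hopf et les groupes de Galois motiviques d'un corps de caract\'eristique nulle, I, J. Reine Angew. Math. 693 (2014).

\bibitem{BL} J. Block and A. Lazarev, Andr\'e--Quillen cohomology and rational homotopy of function spaces, Adv. Math. 193 (2005).

\bibitem{BMSS} R. Body, M. Mimura, H. Shiga and D. Sullivan, $p$-universal spaces and rational homotopy types, Comment. Math. Helv. 73 (1998).

\bibitem{Bo} A. Borel, {\it Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{BG} A. K. Bousfield and V. K. A. M. Gugenheim, {\it On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179, 1976.

\bibitem{BK} A. K. Bousfield and D. M. Kan, {\it Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CG} U. Choudhury and M. Gallauer Alves de Souza, An isomorphism of motivic Galois groups, Adv. Math. 313 (2017).

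\bibitem{CD} D.-C. Cisinski and F. D\'eglise, {\it Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{SGA} M. Demazure and A. Grothendieck, {\it Sch\'emas en groupes II} (SGA 3), Lecture Notes in Math. 152, Springer, 1970.

\bibitem{DTV} A. Djament, A. Touz\'e and C. Vespa, D\'ecompositions \`a la Steinberg sur une cat\'egorie additive, arXiv:1904.09190.

\bibitem{Ga} K. Gartz, A construction of a differential graded Lie algebra in the category of effective homological motives, arXiv:math/0602287.

\bibitem{Ha} R. Hain, The de Rham homotopy theory of complex algebraic varieties I, $K$-Theory 1 (1987).

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, {\it Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{HM} A. Huber and S. M\"uller-Stach, {\it Periods and Nori motives}, Springer, 2017.

\bibitem{Iw} I. Iwanari, Motivic rational homotopy type, arXiv:1707.04070 (numbering as in the 2017 preprint).

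\bibitem{Ja} E. Jacobsen, Malcev completions, Hodge theory, and motives, arXiv:2205.13073.

\bibitem{Ma} F. Manin, Positive weights and self-maps, arXiv:2108.02173.

\bibitem{Mo} J. Morgan, The algebraic topology of smooth algebraic varieties, Publ. Math. IH\'ES 48 (1978).

\bibitem{Pr} J. P. Pridham, Tannaka duality for enhanced triangulated categories II: $t$-structures and homotopy types, arXiv:1309.0637.

\bibitem{Sc} S. Schreieder, Multiplicative sub-Hodge structures of conjugate varieties, arXiv:1304.5146.

\bibitem{Su} D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977).

\bibitem{To} B. To\"en, Champs affines, Selecta Math. 12 (2006).

\bibitem{Wa} C. T. C. Wall, Finiteness conditions for CW-complexes, Ann. of Math. 81 (1965).

\bibitem{Wi} C. Wilkerson, Applications of minimal simplicial groups, Topology 15 (1976).

\end{thebibliography}

\end{document}
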